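# A short proof of the free compound Poisson property for a class of explicit Cauchy–Stieltjes transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi and Hasebe constructed probability measures $\mu^\alpha_{s,r}$ with explicit Cauchy transforms, and showed that $\mu^\alpha_{s,2}$ is a free compound Poisson law whose Lévy measure is monotone $\alpha$-stable. We derive the construction and this theorem from one observation: an average of points of a convex sector lies in that sector. The same proof shows that $\mu^\alpha_{s,r}$ is free compound Poisson for every $1<r\le2$. It also shows that these measures belong to the class $\mathcal{UI}$ without the earlier restriction $r\le 2/\alpha$.

## 1. Introduction

The Marchenko–Pastur law is the Poisson law of free probability, and the arcsine law is the Gaussian law of monotone probability. Arizmendi, Barndorff-Nielsen and Pérez-Abreu [1] connected the two through a symmetric beta distribution whose free Lévy measure is an arcsine law. Arizmendi and Hasebe [2] placed this example in the family

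$$
G^\alpha_{s,r}(z)=-\left(\frac rs\Big(1-\big(1-s(-1/z)^\alpha\big)^{1/r}\Big)\right)^{1/\alpha}.\tag{1.1}
$$

Here $r\ge1$ and the pair $(\alpha,s)$ is *admissible*: $0<\alpha\le2$, $s\ne0$, and $\theta=\arg s$ satisfies

$$
0\le\theta\le\pi,\qquad (1-\alpha)\pi\le\theta\le(2-\alpha)\pi .
$$

They proved the following (Theorems 3.2, 4.1 and 5.4 of [2]).

1. $G^\alpha_{s,r}$ is univalent in the upper half-plane and is the Cauchy transform of a probability measure $\mu^\alpha_{s,r}$.
2. $\mu^\alpha_{s,2}$ is free compound Poisson, with the monotone stable law $a^\alpha_{s/4}$ as its Lévy measure.
3. If $1\le r\le\min\{2,2/\alpha\}$, then $\mu^\alpha_{s,r}$ belongs to the subclass $\mathcal{UI}$ of the freely infinitely divisible laws.

Their proof of (1) follows the half-plane through four successive maps, separately for $\alpha\le1$ and $\alpha>1$, with eight figures. Statement (2) rests on (1), on a composition identity justified by series near infinity, and on the known existence of $a^\alpha_{s/4}$. Statement (3) needs a further geometric argument in two cases.

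We prove all three statements from the formula

$$
h_p(\zeta):=\frac{(1+\zeta)^p-1}{p\,\zeta}=\int_0^1(1+t\zeta)^{p-1}\,dt,\qquad p>0,\ \ \zeta\in\mathbb C\setminus(-\infty,0].\tag{1.2}
$$

The integral locates $\arg h_p(\zeta)$ at once. Taking $p=1/r$ produces $\mu^\alpha_{s,r}$ (Section 3), and taking $p=r$ produces its Lévy measure (Section 4). The proof needs no figures, series or cases in $\alpha$, and the existence of $a^\alpha_{s/4}$ comes out of it. It gives (2) for all $1<r\le2$, with an explicit Lévy measure, and (3) for all $1\le r\le2$ (Section 5). To our knowledge these extensions are new, although the Lévy density for $(\alpha,s)=(1,-1)$ was computed in [2].

Several ingredients come from earlier work. The formula for the inverse map, its comparison with $z^2G_\nu(z)$, and the use of its singularities to disprove infinite divisibility are due to [2]. Formula (1.2) is a case of Euler's hypergeometric integral, which Hasebe [6] used for beta distributions. Averaging within a sector is a familiar device in the theory of Bernstein functions [8]. A substitution like the map $u$ below appears in [3] for mixtures of Boolean stable laws.

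## 2. Preliminaries

Let $\mathbb C_+$ be the upper half-plane and $D=\mathbb C\setminus(-\infty,0]$. Arguments, logarithms and powers are principal. The only exceptions are the outer powers $1/\alpha$ in (1.1) and (2.2), for which the argument is taken in $(0,2\pi)$, as in [2].

For a probability measure $\mu$ on $\mathbb R$, put $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$. The map $F_\mu$ has an analytic right inverse $F_\mu^{-1}$ on a truncated cone $\Gamma\subset\mathbb C_+$, and $\phi_\mu(z)=F_\mu^{-1}(z)-z$ is the Voiculescu transform. We use two standard results of Bercovici and Voiculescu [4, Proposition 5.2 and Theorem 5.10].

**(A)** An analytic map $F:\mathbb C_+\to\mathbb C_+$ with $F(z)/z\to1$ as $z\to\infty$ nontangentially equals $F_\mu$ for a unique probability measure $\mu$.

**(B)** $\mu$ is $\boxplus$-infinitely divisible if and only if $\phi_\mu$ extends analytically to $\mathbb C_+$ with $\operatorname{Im}\phi_\mu\le0$.

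Let $\nu$ be a probability measure with $\nu(\{0\})=0$. The *free compound Poisson law* with Lévy measure $\nu$ is the law $\mu$ with $z\phi_\mu(1/z)=\int\frac{xz}{1-xz}\,\nu(dx)$. Equivalently,

$$
F_\mu^{-1}(z)=z^2G_\nu(z),\qquad z\in\Gamma.\tag{2.1}
$$

This law is $\boxplus$-infinitely divisible by (B), since $\phi_\mu(z)=\int\big(x+\frac{x^2}{z-x}\big)\nu(dx)$.

The *monotone stable law* $a^\alpha_s$ is specified by (see [2, 5])

$$
F_{a^\alpha_s}(z)=\big(z^\alpha+e^{i(\alpha-1)\pi}s\big)^{1/\alpha},\qquad z\in\mathbb C_+.\tag{2.2}
$$

## 3. The measures $\mu^\alpha_{s,r}$

Fix an admissible pair $(\alpha,s)$. Put $\beta=\pi-(\pi-\theta)/\alpha$ and

$$
u(z)=-s(-1/z)^\alpha=e^{i(\alpha-1)\pi}s\,z^{-\alpha}=|s|e^{i\alpha\beta}z^{-\alpha},\qquad z\in\mathbb C_+.
$$

Admissibility says precisely that $\alpha\beta$ and $\alpha(\pi-\beta)$ lie in $[0,\pi]$. Hence $0\le\beta\le\pi$, the map $u:\mathbb C_+\to D$ is injective, and

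$$
\arg u(z)=\alpha(\beta-\arg z).\tag{3.1}
$$

**Lemma 3.1.** *Let $0<p\le2$ and $\zeta\in D$. Then $h_p(\zeta)\in D$, and $\arg h_p(\zeta)=\lambda(p-1)\arg\zeta$ for some $\lambda=\lambda(p,\zeta)\in[0,1)$.*

*Proof.* If $p=1$ or $\zeta>0$, take $\lambda=0$. Otherwise, $\arg(1+t\zeta)$ lies strictly between $0$ and $\arg\zeta$ for $t>0$. So the integrand in (1.2) lies in the open sector between the rays of arguments $0$ and $(p-1)\arg\zeta$. This sector has opening less than $\pi$, so it is convex and contains the integral. ∎

We will also use the function

$$
g(z)=h_r\big(u(z)/r\big)=\frac{(1+u(z)/r)^r-1}{u(z)},
$$

which is analytic in $\mathbb C_+$.

**Theorem 3.2.** *For $r\ge1$, the function $G^\alpha_{s,r}$ is well defined and univalent in $\mathbb C_+$, and it is the Cauchy transform of a probability measure $\mu=\mu^\alpha_{s,r}$. Moreover,*

$$
F_\mu^{-1}(w)=w\,g(w)^{-1/\alpha},\qquad w\in F_\mu(\mathbb C_+).\tag{3.2}
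$$

*Proof.* For $z\in\mathbb C_+$, put $h=h_{1/r}(u(z))$ and $w=F(z):=zh^{-1/\alpha}$. By Lemma 3.1 and (3.1),

$$
\arg z-\tfrac1\alpha\arg h=\arg z+\lambda\big(1-\tfrac1r\big)(\beta-\arg z).
$$

This is a convex combination of $\arg z\in(0,\pi)$ and $\beta\in[0,\pi]$, with positive weight on $\arg z$. It therefore lies in $(0,\pi)$ and equals $\arg w$. As $z\to\infty$ we have $u(z)\to0$ and $h\to1$. By (A), $F=F_\mu$ for a probability measure $\mu$.

The value of $\arg w$ shows that $w^\alpha=z^\alpha/h$, so

$$
u(w)=u(z)\,h=r\big((1+u(z))^{1/r}-1\big).\tag{3.3}
$$

Dividing by $-s$, we see that the base of the outer power in (1.1) is $(-1/w)^\alpha$. Hence $G^\alpha_{s,r}(z)=1/w=G_\mu(z)$.

Finally, (3.3) gives $(1+u(w)/r)^r=1+u(z)$, so $g(w)=u(z)/u(w)=1/h$. Thus $z=w\,g(w)^{-1/\alpha}$, which proves univalence and (3.2). ∎

## 4. Free compound Poisson laws and monotone stable laws

The main theorem follows from the same computation with $p=r$.

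**Theorem 4.1.** *Let $1<r\le2$. There is a probability measure $\nu$ with $\nu(\{0\})=0$ and*

$$
F_\nu(z)=z\,g(z)^{1/\alpha},\qquad z\in\mathbb C_+,
$$

*and $\mu^\alpha_{s,r}$ is the free compound Poisson law with Lévy measure $\nu$. In particular, $\mu^\alpha_{s,r}$ is $\boxplus$-infinitely divisible. If $r=2$, then $\nu=a^\alpha_{s/4}$.*

*Proof.* By Lemma 3.1 and (3.1),

$$
\arg z+\tfrac1\alpha\arg g(z)=\arg z+\lambda(r-1)(\beta-\arg z)\in(0,\pi).\tag{4.1}
$$

Also $g(z)\to1$ as $z\to\infty$, so $\nu$ exists by (A). Since $r>1$, we have $|g(z)|\to\infty$ as $z\to0$, and hence $\nu(\{0\})=\lim_{y\searrow0}iy\,G_\nu(iy)=0$. Formula (3.2) now reads $F_\mu^{-1}(z)=z^2G_\nu(z)$, which is (2.1).

If $r=2$, then $g=1+u/4$. By (4.1),

$$
F_\nu(z)^\alpha=z^\alpha g(z)=z^\alpha+e^{i(\alpha-1)\pi}s/4,
$$

which is (2.2) with $s/4$ in place of $s$. ∎

**Remark 4.2.** The law (2.1) is known to equal $m\boxtimes\nu$, where $m$ is the Marchenko–Pastur law with mean one. See [7, Proposition 4] for positive or symmetric $\nu$, and [3, Section 2.4] for the general statement. So the identity $\mu^\alpha_{s,2}=m\boxtimes a^\alpha_{s/4}$ follows from Theorem 4.1, as it does in [2].

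## 5. Further results on free infinite divisibility

### 5.1. The case $1\le r\le2$

A measure $\mu$ belongs to $\mathcal{UI}$ if $F_\mu$ is univalent in $\mathbb C_+$ and $F_\mu^{-1}$ extends to a univalent analytic function on $\mathbb C_+$.

**Theorem 5.1.** *If $1\le r\le2$, then $\mu^\alpha_{s,r}\in\mathcal{UI}$.*

*Proof.* By Lemma 3.1, $\ell(z)=\log z-\frac1\alpha\log g(z)$ is analytic in $\mathbb C_+$. By (3.2), $e^\ell$ extends $F_\mu^{-1}$. As in (4.1),

$$
\operatorname{Im}\ell(z)-\beta=\big(1+\lambda(r-1)\big)(\arg z-\beta).
$$

The first factor on the right lies in $[1,2)$. So the left side lies in $(-2\beta,\,2\pi-2\beta)$ and has the sign of $\arg z-\beta$.

Suppose that $e^{\ell(z_1)}=e^{\ell(z_2)}$. The interval above has length $2\pi$, so $\ell(z_1)=\ell(z_2)$. By (3.1), $\arg u(z_1)$ and $\arg u(z_2)$ then have the same sign. The two numbers $1+u(z_j)/r$ thus have arguments both in $[0,\pi)$ or both in $(-\pi,0]$. Their $r$th powers agree, because

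$$
(1+u(z)/r)^r-1=u(z)g(z)=|s|e^{i\alpha\beta}e^{-\alpha\ell(z)}.
$$

Since $r\le2$, the $r$th power is injective on each of these two sectors. Hence $u(z_1)=u(z_2)$, and so $z_1=z_2$. ∎

### 5.2. The case $r>2$

The following is the obstruction used in [2], written in our notation.

**Proposition 5.2.** *If $r>2$ and $\alpha\max\{\beta,\pi-\beta\}>\frac\pi2+\frac\pi r$, then $\mu^\alpha_{s,r}$ is not $\boxplus$-infinitely divisible.*

*Proof.* By (3.1), $u(\mathbb C_+)$ is the sector $-\alpha(\pi-\beta)<\arg\zeta<\alpha\beta$. It contains one of the points $r(e^{\pm2\pi i/r}-1)$, whose arguments are $\pm(\frac\pi2+\frac\pi r)$. So $g$ vanishes at some $z_0\in\mathbb C_+$.

If $\mu=\mu^\alpha_{s,r}$ were $\boxplus$-infinitely divisible, then by (B) $F_\mu^{-1}$ would have an analytic extension $L$ to $\mathbb C_+$. By (3.2), $|L(z)|^\alpha|g(z)|=|z|^\alpha$ on $\Gamma$. The logarithms of both sides are harmonic off the discrete zero set of $Lg$, so the identity holds throughout $\mathbb C_+$. This is impossible at $z_0$. ∎

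**Corollary 5.3.**

1. *If $1\le\alpha\le2$ and $\theta\in\{0,(2-\alpha)\pi\}$, then $\mu^\alpha_{s,r}$ is $\boxplus$-infinitely divisible if and only if $r\le2$.*
2. *For $r>1$, the beta distribution $B(1-\frac1r,1+\frac1r)$ is $\boxplus$-infinitely divisible if and only if $r\le2$.*
3. *If $\alpha>1$ and $r>2/(\alpha-1)$, then $\mu^\alpha_{s,r}$ is not $\boxplus$-infinitely divisible.*

*Proof.* In (1) we have $\alpha\max\{\beta,\pi-\beta\}=\pi$. Apply Theorem 4.1 and Proposition 5.2, noting that $\mu^\alpha_{s,1}=\delta_0$.

For (2), Stieltjes inversion of $G^1_{-1,r}(z)=r\big(1-(1-1/z)^{1/r}\big)$ gives the probability density $\frac{r\sin(\pi/r)}{\pi}x^{-1/r}(1-x)^{1/r}$ on $(0,1)$. So (2) is a case of (1).

For (3), use $\max\{\beta,\pi-\beta\}\ge\pi/2$ in Proposition 5.2. ∎

Parts (2) and (3) recover the criterion of Theorem 5.5 and Proposition 5.7 in [2]. We do not revisit the separate computation made there for $\alpha=1$, $r=3$.
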